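\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{introtheorem}{Theorem}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\PP{\mathbb P}
\newcommand\OO{\mathcal O}
\newcommand\eps{\varepsilon}
\DeclareMathOperator\mult{mult}
\DeclareMathOperator\ord{ord}
\DeclareMathOperator\NS{NS}
\DeclareMathOperator\Pic{Pic}
\DeclareMathOperator\End{End}
\DeclareMathOperator\im{Im}

\begin{document}

\title{Maximal and prescribed Seshadri constants\\ on abelian varieties}
\author{Claude}
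\date{Autonomous unpublished manuscript}
\maketitle
{\renewcommand\thefootnote{}
\footnotetext{\emph{Keywords:} abelian threefold, Seshadri constant, degeneration, hyperelliptic Jacobian.}
\footnotetext{\emph{Mathematics Subject Classification (2020):} 14C20, 14K12, 14K25.}}

\begin{abstract}
The Seshadri constant of a polarized abelian threefold $(A,L)$ is at most $\sqrt[3]{L^3}$. We prove that the very general threefold attains this bound for infinitely many primitive polarization types. They include the types $(1,k,36k^2)$ for all $k$, and all types of degree $(6p^a)^3$ for almost all primes $p$. These appear to be the first abelian varieties of dimension greater than two whose Seshadri constant is known to be maximal. We also prove that every rational number $t\ge 2$ is the Seshadri constant of a principally polarized abelian variety. Together with the recent solution of the $\Gamma_{00}$ conjecture, this determines which rational numbers are Seshadri constants of abelian varieties.
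\end{abstract}

\section*{Introduction}

In this paper we compute Seshadri constants on abelian varieties of dimension three and higher. For an ample line bundle $L$ on a smooth projective variety of dimension $g$, the \emph{Seshadri constant} at a point $x$ is
\[
   \eps(L,x)=\inf_{C\ni x}\frac{L\cdot C}{\mult_xC}\,,
\]
where $C$ runs over irreducible curves. Equivalently, it is the largest $t$ such that $L-tE$ is nef on the blow-up at $x$, with $E$ the exceptional divisor. Hence $\eps(L,x)\le\sqrt[g]{L^g}$, and we call the constant \emph{maximal} if equality holds. On an abelian variety we drop $x$ from the notation.

For abelian surfaces the picture is essentially complete. In Picard number one, Steffens \cite{St} showed that $\eps(L)$ is maximal if $L^2$ is a square, and Bauer \cite{Ba99} expressed it through a Pell equation otherwise. Bauer and Schmidt \cite{BSc} determined the Seshadri function of principally polarized surfaces with real multiplication, and Schmidt \cite{Sc} gave an algorithm for all abelian surfaces.

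Much less is known in higher dimension. Lazarsfeld \cite{La96} and Bauer \cite{Ba98} proved that a very general polarized abelian variety of any given type satisfies
\begin{equation}\label{eq:LB}
   \eps(L)\ge\tfrac14\sqrt[g]{2L^g}\,.
\end{equation}
Exact values are known for principally polarized threefolds, where they are $1$, $\frac32$ and $\frac{12}7$ by Bauer and Szemberg \cite{BS01}, and for certain Jacobians \cite{De04}. Further results concern varieties whose Seshadri constant is small \cite{Na,Oh,Lo,GS}. The recent maximality theorem of \cite{OAI} holds on every polarized variety of dimension at least three, but it needs a large number of very general points. To our knowledge, the one-point constant has not been shown to be maximal on any abelian variety of dimension $g\ge3$.

Our main result does this for infinitely many moduli spaces of threefolds. Since $L^3$ is divisible by $6$, the upper bound is rational exactly when $L^3=(6k)^3$ for an integer $k$. This is the analogue of the case treated by Steffens.

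\begin{introtheorem}\label{thm:A}
Let $(A,L)$ be a very general polarized abelian threefold of type $(d_1,d_2,d_3)$ with $L^3=(6k)^3$. Then
\[
   \eps(L)=6k=\sqrt[3]{L^3}
\]
in each of the following cases:
\begin{itemize}
\item[\rm(i)] $k$ is arbitrary, $d_1=1$ and $d_2\in\{k,2k,3k,6k\}$.
\item[\rm(ii)] The type is arbitrary, and $k$ is a power of a prime outside a fixed finite set. This finite set contains no prime $p\equiv1\pmod 3$.
\end{itemize}
\end{introtheorem}

For instance, a very general threefold of type $(1,1,36)$ has $\eps(L)=6$, and one of type $(1,1,36\cdot7^{3a})$ has $\eps(L)=6\cdot7^a$. On the threefolds of Theorem~\ref{thm:A}, every effective divisor $D\equiv nL$ has multiplicity at most $6kn$ at every point, as one sees by intersecting its strict transform with $(L-6kE)^2$. So these threefolds carry nothing like the Pell divisors that govern the case of surfaces.

We do not settle all types whose degree is a cube, and our method gives no case in which $\sqrt[3]{L^3}$ is irrational. Maximality does fail for some types, since $\frac{12}7<\sqrt[3]6$.

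Steffens' argument rests on the Hodge index theorem and does not apply to curves in a threefold. We instead degenerate to a $\PP^1$-bundle over the square of the elliptic curve with $j=0$. There the critical class is a positive combination of five surfaces, and its nefness can be tested on each of them. One and the same bundle is a limit of abelian threefolds of infinitely many types. Further types are reached by reducing modulo $p$ and lifting back differently.

Our second result concerns the set of all values. On arbitrary surfaces every positive rational number is a Seshadri constant \cite[Prop.~2.1]{BS11}. On abelian varieties, in contrast, small values are rigid. One has $\eps(L)\ge1$, with equality only if an elliptic curve splits off \cite{Na}. Grushevsky and Shatsila \cite{GS} recently proved Debarre's conjecture that an indecomposable principally polarized abelian variety of dimension at least four with $\eps<2$ is a hyperelliptic Jacobian. We show that this rigidity ends exactly at $2$.

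\begin{introtheorem}\label{thm:B}
Every rational number $t\ge2$ is the Seshadri constant of a polarized abelian variety of Picard number one. It is also the Seshadri constant of a principally polarized abelian variety.
\end{introtheorem}

\begin{introcorollary}\label{cor:C}
A rational number is the Seshadri constant of a polarized abelian variety if and only if it lies in
\[
   \Big\{\tfrac{2g}{g+1}\ \Big|\ g\ge1\Big\}\ \cup\ \Big\{\tfrac{12}7\Big\}\ \cup\ [2,\infty)\,.
\]
This set is the closure in $\R$ of the set of all Seshadri constants of polarized abelian varieties.
\end{introcorollary}

The paper is organized as follows. Sect.~\ref{sec:ruled} treats the $\PP^1$-bundle. In Sect.~\ref{sec:degeneration} we pass to abelian threefolds and prove Thm.~\ref{thm:A}(i), and in Sect.~\ref{sec:modp} we prove Thm.~\ref{thm:A}(ii). Sect.~\ref{sec:hyperelliptic} bounds multiplicities of curves in hyperelliptic Jacobians. This is used in Sect.~\ref{sec:values} to prove Thm.~\ref{thm:B} and Cor.~\ref{cor:C}.

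The ground field is $\C$, except in Sects.~\ref{sec:ruled} and \ref{sec:modp}, where other algebraically closed fields occur. Pullbacks of divisor classes are often denoted by the same letter.

\section{A ruled threefold with maximal Seshadri constant}\label{sec:ruled}

By a \emph{triple} $(S,M,P)$ we mean an abelian surface $S$, an ample line bundle $M$ on $S$, and $P\in\Pic^0(S)$. We attach to it the threefold
\[
   Y=\PP(\OO_S\oplus P)\longrightarrow S
\]
with tautological class $H$. The two summands give disjoint sections, both numerically equivalent to $H$. Thus $H$ is nef, $H^2\equiv0$, and for $d>0$ the class $M+dH$ is ample with
\[
   (M+dH)^3=3d\,M^2\,.
\]
Let $y\in Y$ be a point over $0\in S$ that lies on neither section. All such points are equivalent under the action of $\mathbb G_m$. Let $E$ be the exceptional divisor of the blow-up at $y$.

\begin{definition}
The triple is \emph{maximal} if $d=\sqrt{3M^2}$ is an integer and $M+dH-dE$ is nef.
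\end{definition}

In this case $(M+dH)^3=d^3$ and $\eps(M+dH,y)=d$. If $(S,M,P)$ is maximal, then so is $(S,jM,P)$ for every $j\ge1$.

Our basic example uses the four elliptic curves from which Hirzebruch \cite{Hi} constructed a ball quotient. (Seshadri constants on the underlying abelian surface were studied in \cite{BSchu}.) Suppose that the characteristic is not $2$ or $3$. Let $F$ be the elliptic curve with an automorphism $\rho$ of order three fixing the origin. On $S=F\times F$ consider
\[
   C_1=F\times0,\qquad C_2=0\times F,\qquad C_3=\{(x,x)\},\qquad C_4=\{(x,-\rho x)\}\,.
\]
As $1+\rho$ is a unit, any two of these curves have intersection number one. So $M=C_1+C_2+C_3+C_4$ satisfies
\[
   M\cdot C_i=3,\qquad M^2=12\,,
\]
and it is a polarization of type $(1,6)$. The group $\Pic^0(S)[3]$ has $81$ elements. Each $C_i$ is a direct factor of $S$, so exactly $9$ of them are trivial on $C_i$. We may therefore fix $P$ of order three that is non-trivial on all four curves.

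\begin{proposition}\label{prop:basic}
In characteristic zero, and in characteristic $p\equiv1\pmod3$, this triple $(S,M,P)$ is maximal.
\end{proposition}

\begin{proof}
We have to show that $\alpha=M+6H-6E$ is nef. Let $D_i\subset Y$ be the preimage of $C_i$. The summands $\OO_S$ and $P^3\simeq\OO_S$ of $\mathrm{Sym}^3(\OO_S\oplus P)$ span a pencil in $|3H|$. Its member $B$ through $y$ is the connected \'etale triple cover $\pi\colon B\to S$ defined by $P$. We regard $B$ as an abelian surface with origin $y$. The five surfaces are smooth at $y$, so their strict transforms satisfy
\[
   \alpha\equiv\widetilde D_1+\widetilde D_2+\widetilde D_3+\widetilde D_4+2\widetilde B\,.
\]
It is therefore enough to show that $\alpha$ is nef on each of them.

\emph{The ruled surfaces.} On $\widetilde D_i$ the class $\alpha$ is $3f+6h-6e$, where $f$ is a fibre and $h,e$ are the restrictions of $H,E$. It has square zero and is orthogonal to the $(-1)$-curve $f-e$. Contracting this curve gives the ruled surface $\PP(K)$ over $C_i$, where $K$ is the kernel of the map from $\OO\oplus P|_{C_i}$ to the skyscraper sheaf at $0$ defined by $y$. This map is non-zero on both summands.

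Since $P|_{C_i}$ is non-trivial, the two summands are the only invertible subsheaves of $\OO\oplus P|_{C_i}$ of non-negative degree. Neither lies in $K$, so $K$ is stable of degree $-1$. On the corresponding elliptic ruled surface, a class of square zero and positive fibre degree is nef \cite[Prop.~V.2.21]{Ha}. The restriction of $\alpha$ is the pullback of such a class.

\emph{The abelian surface.} As $B$ misses the two sections, $H|_B\equiv0$. So we must show that $N=\pi^*M$ has $\eps(N)\ge6$. Note that $N^2=36$.

By the assumption on the characteristic, $\End(F)=\Z[\rho]$. Hence $C_1,\dots,C_4$ generate $\NS(S)$, and $N\cdot\Gamma=M\cdot\pi_*\Gamma$ is divisible by $3$ for every curve $\Gamma\subset B$. We now adapt the integrality argument of \cite{St}. Suppose that $\Gamma$ is irreducible, of multiplicity $m$ at $y$, and that $N\cdot\Gamma<6m$. Then $N\cdot\Gamma\le6m-3$. The index theorem gives $\Gamma^2\le(m-\frac12)^2$, so $\Gamma^2\le m(m-1)$. The geometric genus of $\Gamma$ is thus at most
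\[
   1+\tfrac12\Gamma^2-\tbinom m2\le1\,.
\]
It follows that $\Gamma$ is an elliptic curve, $m=1$ and $M\cdot\pi_*\Gamma=3$. A curve through $0$ other than the $C_i$ meets all four of them and so has $M$-degree at least $4$. Hence $\Gamma$ maps isomorphically onto some $C_i$. But then $P|_{C_i}$ is trivial, a contradiction.
\end{proof}

\section{From ruled threefolds to abelian threefolds}\label{sec:degeneration}

The moduli space of polarized abelian threefolds of a given type is irreducible, and ampleness is an open condition. So the Seshadri constant of the very general member is the largest value attained on that space (cf.\ \cite[Sect.~5.1]{PAG}). We denote it by $\eps(d_1,d_2,d_3)$.

We use a degeneration of torus rank one. Such degenerations are classical \cite{Mu} and were applied to linear systems in \cite{DHS}; for degenerations and Seshadri constants see also \cite{It}. What matters here is that the gluing involves a discrete parameter, which changes the type but not the limit $Y$.

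\begin{proposition}\label{prop:degeneration}
Let $(S,M,P)$ be a complex triple with $M$ of type $(\delta_1,\delta_2)$, and let $c,d$ be positive integers. Put
\[
   d_2=\delta_1\gcd(c,d,\delta_2/\delta_1),\qquad d_3=d\delta_1\delta_2/d_2\,.
\]
Then $\eps(1,d_2,d_3)\ge\eps(M+dH,y)$.
\end{proposition}

\begin{proof}
Write $S=V/\Lambda$. Let $M$ be given by the factor of automorphy
\[
   a_\lambda(z)=\chi(\lambda)\exp\big(\pi h(z,\lambda)+\tfrac\pi2h(\lambda,\lambda)\big)\,,
\]
where $h$ is a positive definite hermitian form and $\chi$ a semicharacter. Let $P$ be given by $\exp(-2\pi i\,\ell(\lambda))$ with $\ell\colon\Lambda\to\R$ additive. Choose a basis of the dual lattice with
\[
   \im h=\delta_1\,x_1\wedge y_1+\delta_2\,x_2\wedge y_2\,,
\]
and put $u=x_1+cx_2$. As $\im h$ is non-degenerate, there is a vector $b\in V$ with
\begin{equation}\label{eq:b}
   \im h(b,\lambda)+d\,\ell(\lambda)=u(\lambda)\qquad\text{for all }\lambda\in\Lambda\,.
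\end{equation}

\emph{The threefolds.} Use coordinates $(z,\zeta)$ on $V\times\C$, and put $w=\exp(2\pi i\zeta)$. For $T>0$, let $A_T$ be the quotient of $V\times\C$ by the lattice generated by
\[
   \tilde\lambda=(\lambda,\ell(\lambda))\quad(\lambda\in\Lambda),\qquad e=(0,1),\qquad f=(b,iT)\,.
\]
To these generators we assign the multipliers
\[
   a_\lambda(z),\qquad 1,\qquad a_f(z,\zeta)=w^{-d}\exp\big(\pi h(z,b)+\tfrac\pi2h(b,b)\big)\,.
\]
The only cocycle condition that needs checking is the one for $\tilde\lambda$ and $f$. By \eqref{eq:b},
\[
   \frac{a_f(z+\lambda,\zeta+\ell(\lambda))\,a_\lambda(z)}{a_\lambda(z+b)\,a_f(z,\zeta)}
   =\exp\big(2\pi i(\im h(\lambda,b)-d\,\ell(\lambda))\big)=\exp(-2\pi i\,u(\lambda))=1\,.
\]
So we obtain a line bundle $L_T$ on $A_T$. By \cite[Thm.~2.1.2]{BL} its alternating form $\omega$ is given by
\[
   \omega(\tilde\lambda,\tilde\mu)=\im h(\lambda,\mu),\qquad \omega(e,\tilde\lambda)=0,\qquad
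   \omega(f,e)=d,\qquad \omega(f,\tilde\lambda)=u(\lambda)\,.
\]
This is the imaginary part of the positive definite form $h(z,z')+\frac dT\zeta\overline{\zeta'}$. Hence $L_T$ is ample.

\emph{The type.} For an alternating form $\omega$ of type $(d_1,d_2,d_3)$, the coefficients of $\omega$, $\omega^2/2$ and $\omega^3/6$ have greatest common divisors $d_1$, $d_1d_2$ and $d_1d_2d_3$ respectively. In our case
\[
   \omega=\delta_1\,x_1\wedge y_1+\delta_2\,x_2\wedge y_2+f^*\wedge(d\,e^*+x_1+cx_2)\,.
\]
This form is primitive. The non-zero coefficients of $\omega^2/2$ are, up to sign, $\delta_1\delta_2$, $\delta_1d$, $\delta_1c$, $\delta_2d$ and $\delta_2$. The coefficient of $\omega^3/6$ is $\pm d\delta_1\delta_2$. So $L_T$ has the type $(1,d_2,d_3)$ of the statement.

\emph{Limits of theta functions.} Let $n\ge1$ and $0<j<nd$. Let $\vartheta$ be a theta function for $M^n\otimes P^j$. Then $\vartheta(z)w^j$ transforms like a section of $L_T^n$ under $e$ and all $\tilde\lambda$. We sum its transforms under the powers of $f$ and get
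\[
   \vartheta_T=\sum_{\nu\in\Z}\exp\Big(-2\pi T\big(\nu j+nd\,\tfrac{\nu(\nu-1)}2\big)\Big)\,(\tau^\nu\vartheta)(z)\,w^{j+\nu nd}\,,
\]
where $(\tau\vartheta)(z)=\exp(-n\pi h(z,b)-\frac{n\pi}2h(b,b))\,\vartheta(z+b)$.

The function $|\vartheta(z)|\exp(-\frac{n\pi}2h(z,z))$ is bounded, and replacing $\vartheta$ by $\tau\vartheta$ translates it by $b$. So the functions $\tau^\nu\vartheta$ are locally bounded, uniformly in $\nu$. The series therefore converges and defines a section of $L_T^n$. Since $0<j<nd$, we have
\[
   \nu j+nd\,\tfrac{\nu(\nu-1)}2\ge|\nu|\qquad\text{for all }\nu\in\Z\,.
\]
Hence $\vartheta_T\to\vartheta(z)w^j$ locally uniformly as $T\to\infty$. In particular, all derivatives at $(0,0)$ converge.

\emph{Separation of jets.} The quotient of $V\times\C$ by $e$ and the $\tilde\lambda$ is the complement of the two sections in $Y$, and we may take $y$ to be the image of $(0,0)$. In a local trivialization at $y$, the functions $\vartheta(z)w^j$ with $0<j<nd$ span
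\[
   \bigoplus_{j=1}^{nd-1}H^0(S,M^n\otimes P^j)=H^0\big(Y,\OO_Y(nd-2)\otimes M^n\otimes P\big)\,.
\]
Let $t$ be rational with $0<t<\eps(M+dH,y)$, so that $M+dH-tE$ is ample. For large $n$ with $nt\in\Z$, Serre vanishing shows that this space surjects onto $\OO_{Y,y}/\mathfrak m_y^{nt}$. Surjectivity of a linear map is an open condition. So for large $T$ the sections $\vartheta_T$ of $L_T^n$ separate $(nt-1)$-jets at the origin of $A_T$. This gives $\eps(L_T)\ge t-\frac1n$ (see \cite[Thm.~5.1.17]{PAG} and its proof). Letting $n$ and $t$ increase proves the claim.
\end{proof}

\begin{corollary}\label{cor:types}
Suppose that there is a maximal complex triple $(S,M,P)$ with $M$ of type $(1,6q^2)$. Let $j\ge1$ and $k=jq$, and let $c$ be a divisor of $6q\gcd(j,q)$. Then
\[
   \eps\Big(1,\ jc,\ \frac{36k^3}{jc}\Big)=6k\,.
\]
\end{corollary}

\begin{proof}
Apply Prop.~\ref{prop:degeneration} to the maximal triple $(S,jM,P)$ and $d=6k$. Here $(\delta_1,\delta_2)=(j,6jq^2)$, so $d_2=j\gcd(c,6jq,6q^2)=jc$. We get the lower bound $6k$, which equals the upper bound $\sqrt[3]{L^3}$.
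\end{proof}

By Prop.~\ref{prop:basic} we may take $q=1$. This proves Theorem~\ref{thm:A}(i).

\section{Changing the type by reduction modulo $p$}\label{sec:modp}

We now construct maximal triples of type $(1,6q^2)$ for prime powers $q$.

\begin{lemma}\label{lem:generize}
Let $R$ be a complete discrete valuation ring with algebraically closed residue field of characteristic $p\ge5$. Let $(S,M,P)$ be a maximal triple over the residue field with $P$ of order three. Suppose that $S$ and the polarization defined by $M$ lift to a polarized abelian scheme over $R$, with geometric generic fibre $(S',M')$. Then $(S',M',P')$ is maximal for some $P'$ of order three.
\end{lemma}

\begin{proof}
After a finite extension of $R$, the bundle $M'$ extends to the abelian scheme, and its reduction is numerically equivalent to $M$. The bundle $P$ lifts because the $3$-torsion of the dual abelian scheme is \'etale. So $Y$, the point $y$ and the blow-up all lift. A line bundle that is nef on the special fibre is nef on the geometric generic fibre, since curves specialize to effective cycles.
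\end{proof}

\begin{definition}
A prime $p\ge5$ is \emph{good} if, over some algebraically closed field of characteristic $p$, there is a maximal triple $(S,M,P)$ with $S$ ordinary, $M^2=12$ and $P$ of order three.
\end{definition}

\begin{lemma}\label{lem:good}
Every prime $p\equiv1\pmod3$ is good, and all but finitely many primes are good.
\end{lemma}

\begin{proof}
For $p\equiv1\pmod3$ the curve $F$ is ordinary, and Prop.~\ref{prop:basic} applies.

For the second claim, consider the triple of Prop.~\ref{prop:basic} over $\overline\Q$. In the proof of that proposition, the hypothesis on the characteristic was used only to show that $N-6e$ is nef on $\widetilde B$. We may take $N$ symmetric. Then $2N$ has $38$ linearly independent even sections, and vanishing to order $12$ at the origin imposes at most $1+3+\dots+11=36$ conditions on them. So $2N-12e$ is represented by an effective divisor, and $N-6e$ has non-negative degree on each of its components. For almost all $p$ these components remain geometrically irreducible after reduction. Then $N-6e$ remains nef, and the reduced triple is maximal.

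By Norman and Oort \cite{NO}, every polarized abelian variety in characteristic $p$ is a specialization of an ordinary one. We conclude by Lemma~\ref{lem:generize}.
\end{proof}

\begin{proposition}\label{prop:lift}
If $q$ is a power of a good prime $p$, then there is a maximal complex triple $(S',M',P')$ with $M'$ of type $(1,6q^2)$.
\end{proposition}

\begin{proof}
We may assume $q>1$. Let $(S,M,P)$ be a triple over a field $\kappa$ as in the definition of a good prime, and let $\phi\colon S\to\widehat S$ be the polarization. Its degree is prime to $p$, so it identifies the $p$-adic Tate modules of $S$ and $\widehat S$. We call this module $\mathbb T$; it is free of rank two over $\Z_p$.

We use Serre--Tate theory in the form of \cite[Thm.~2.1]{Ka}. Formal lifts of $S$ to a complete noetherian local ring $R$ with residue field $\kappa$ correspond to bilinear maps $Q\colon \mathbb T\times \mathbb T\to1+\mathfrak m_R$. The homomorphism $n\phi$ lifts if and only if
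\[
   Q(v,v')^n=Q(v',v)^n\qquad\text{for all }v,v'\in \mathbb T\,.
\]
Take $R=W(\kappa)[\xi]$ with $\xi$ a primitive $q$-th root of unity. On a basis $v_1,v_2$ of $\mathbb T$ put $Q(v_1,v_2)=\xi$, and let the other three values be $1$. Then $q\phi$ lifts and $(q/p)\phi$ does not. As a polarization lifts, the formal lift is an abelian scheme over $R$.

Let $\phi'$ be the lift of $q\phi$, and let $(\delta_1,\delta_2)$ be its type on the generic fibre. From $\delta_1\delta_2=6q^2$ and $\delta_1\mid\delta_2$ we get $\delta_1\mid q$. Suppose that $p\mid\delta_1$. Then $\phi'$ kills the $p$-torsion of the generic fibre, so $\phi'=p\psi$ there. The homomorphism $\psi$ extends over $R$ and lifts $(q/p)\phi$, which is impossible. So the type is $(1,6q^2)$.

Lemma~\ref{lem:generize}, applied to $(S,qM,P)$, now gives a maximal triple of this type in characteristic zero. It is defined over a finitely generated field, which we embed in $\C$. Nefness does not depend on the algebraically closed ground field, so the resulting complex triple is maximal.
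\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(ii)]
By Lemma~\ref{lem:good} it suffices to treat $k=p^a$ with $p$ good. We have $d_1d_2d_3=36p^{3a}$, so $d_1$ is a power of $p$. Dividing the polarization by $d_1$, we may assume $d_1=1$. Then $d_2^2\mid36p^{3a}$, that is,
\[
   d_2=c_0p^v\qquad\text{with } c_0\mid6\text{ and }2v\le3a\,.
\]
Put $i=\max(0,v-a)$, so that $i\le a/2$ and $v-i\le a$. Set $j=p^i$, $q=p^{a-i}$ and $c=c_0p^{v-i}$. Then $jc=d_2$, and $c$ divides $6q\gcd(j,q)=6p^a$. The assertion follows from Prop.~\ref{prop:lift} and Cor.~\ref{cor:types}.
\end{proof}

\section{Curves of high multiplicity in hyperelliptic Jacobians}\label{sec:hyperelliptic}

Let $C$ be a hyperelliptic curve of genus $g$ with involution $\iota$, and let $(J,\theta)$ be its Jacobian. We fix a Weierstrass point $w_0$ and embed $C$ in $J$ by $x\mapsto x-w_0$. Then $\iota$ is induced by $-1$, and $C\cap J[2]$ is the set of the $2g+2$ Weierstrass points.

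Multiplication by two maps $C$ birationally onto a curve $\Gamma_0$ of degree $4g$ with multiplicity $2g+2$ at the origin. This curve computes $\eps(\theta)=2g/(g+1)$, see \cite{La96} and \cite[Thm.~7]{De04}. We show that in large genus every other curve has a quotient almost twice as large.

\begin{proposition}\label{prop:gap}
Let $g\ge85$. Every irreducible curve $\Gamma\ne\Gamma_0$ through $0\in J$ satisfies
\[
   \frac{\theta\cdot\Gamma}{\mult_0\Gamma}\ge\frac{4(g-5)}{g+21}\,.
\]
\end{proposition}

\begin{proof}
We may assume $\theta\cdot\Gamma<4\mult_0\Gamma$. As in \cite[Lemma~1]{De04}, this forces $\Gamma$ into every theta divisor of multiplicity at least $4$ at the origin.

\emph{A parametrization.} Let $D$ be an effective divisor of degree $g-7$ on $C$. Then $h^0(6w_0+D)\ge4$. By Riemann's singularity theorem, the theta divisor $\{\eta\mid h^0(\eta+6w_0+D)>0\}$ has multiplicity at least $4$ at the origin, so it contains $\Gamma$. If $h^0(\eta+6w_0)=0$, then Riemann--Roch gives $h^0(\eta+6w_0+D)=0$ for general $D$. Hence every point of $\Gamma$ is a sum of six points of $C$.

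So there are a smooth irreducible projective curve $X$ and maps $f_1,\dots,f_6\colon X\to C$ whose sum $f$ maps $X$ onto $\Gamma$, say with degree $\delta$. We delete pairs with $f_j=\iota f_i$ and $i\ne j$ until none is left. This does not change $f$, and leaves $n\in\{2,4,6\}$ maps. Let $\varphi_1,\dots,\varphi_s$ be the distinct ones among them, let $n_a$ be the number of times $\varphi_a$ occurs, and put
\[
   d_a=\deg\varphi_a,\qquad d=d_1+\dots+d_s>0\,.
\]
Constant maps are allowed and have degree zero.

\emph{The degree.} Let $F_i$ be a fibre of the $i$-th projection of $C^n$, and let $\Delta^\iota_{ij}=\{x_j=\iota x_i\}$. The pullback of $\theta$ under the sum map $C^n\to J$ is numerically equivalent to
\[
   (g-n+1)\sum_iF_i+\sum_{i<j}\Delta^\iota_{ij}\,.
\]
This is standard for $n=2$ and follows in general from the theorem of the cube. The image of $X$ lies in none of the $\Delta^\iota_{ij}$. If $f_i=f_j=\varphi_a$, then $\Delta_{ij}^\iota$ has degree $(2g+2)d_a$ on $X$. Therefore
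\begin{equation}\label{eq:degree}
   \delta\,(\theta\cdot\Gamma)\ \ge\ \sum_a\Big((g-5)n_a+(2g+2)\tbinom{n_a}2\Big)d_a\ \ge\ (g-5)\sum_an_a^2d_a\,.
\end{equation}

\emph{The multiplicity.} We have $\delta\mult_0\Gamma=\sum_{x\in f^{-1}(0)}m_x$, where $m_x-1$ is the least order of vanishing at $x$ of the pullback of a holomorphic one-form on $J$. Let $u_a\colon X\to\PP^1$ be the composition of $\varphi_a$ with the hyperelliptic map. The maps $u_a$ are pairwise distinct, so
\[
   K=\sum_{a<b}(u_a,u_b)^*\Delta_{\PP^1}
\]
is an effective divisor on $X$. Its degree is $2(s-1)d\le10d$. Write $K_x$ for its multiplicity at $x$, and $e_a(x)$ for the ramification index of $\varphi_a$ at $x$, with $e_a(x)=\infty$ if $\varphi_a$ is constant.

Given $x\in f^{-1}(0)$, choose a coordinate $u$ on $\PP^1$ such that $\infty$ is neither a branch point nor one of the $u_a(x)$. The holomorphic forms on $C$ have a basis $u^k\omega$, $0\le k<g$, where $\omega$ vanishes only over $\infty$. The forms
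\[
   \sum_an_a\,u_a^k\,\varphi_a^*\omega\qquad(0\le k<s)
\]
vanish at $x$ to order at least $m_x-1$. The Vandermonde determinant of the $u_a$ vanishes to order $K_x$, and $\ord_x\varphi_a^*\omega=e_a(x)-1$. So Cramer's rule gives
\begin{equation}\label{eq:local}
   m_x\le K_x+\min_ae_a(x)\,.
\end{equation}
If $K_x>0$, then some $u_a-u_b$ vanishes at $x$, necessarily to order at least $\min(e_a(x),e_b(x))$. Then \eqref{eq:local} yields $m_x\le2K_x$. These points thus contribute at most $20d$ to $\delta\mult_0\Gamma$.

If there were no other points, \eqref{eq:degree} would give $\theta\cdot\Gamma/\mult_0\Gamma\ge(g-5)/20\ge4$, against our assumption. So there are points $x\in f^{-1}(0)$ with $K_x=0$. At each of them the divisor $\sum n_a\varphi_a(x)$ lies in $|nw_0|$ and is therefore a pullback from $\PP^1$. As the $u_a(x)$ are distinct, every $\varphi_a(x)$ is a Weierstrass point and every $n_a$ is even. In particular no $\varphi_a$ is constant, since a repeated Weierstrass point would have been deleted. By \eqref{eq:local}, the points with $K_x=0$ contribute at most
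\[
   (2g+2)\min_ad_a\le(2g+2)\,d/s\,.
\]

\emph{Conclusion.} Suppose $s=1$. Then $K=0$, and $n\ge4$ because $\Gamma\ne\Gamma_0$. The quotient is then at least $16(g-5)/(2g+2)>4$, against our assumption. Hence $s\ge2$, and
\[
   \delta\mult_0\Gamma\le(g+1)d+20d,\qquad \delta\,(\theta\cdot\Gamma)\ge4(g-5)d\,.
\]
This proves the proposition.
\end{proof}

\section{The values of Seshadri constants}\label{sec:values}

We now pass to \'etale covers of $J$ on which only a prescribed number of the branches of $\Gamma_0$ stay together. (For isogenies and Seshadri constants on abelian surfaces, compare \cite{FG}.)

Let $3\le r\le2g$. Choose a set $W$ of $r$ Weierstrass points containing $w_0$, and let $G\subset J[2]$ be the subgroup it generates. Multiplication by two factors as
\[
   J\stackrel{\beta}{\longrightarrow}A=J/G\stackrel{\gamma}{\longrightarrow}J\,.
\]
We put $L=\gamma^*\theta$.

\begin{theorem}\label{thm:quotient}
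If $g\ge85$ and $\frac gr\le\frac{g-5}{g+21}$, then $\eps(L)=\frac{4g}r$.
\end{theorem}

\begin{proof}
Let $Z\subset A$ be an irreducible curve through $0$, and let $\Gamma=\gamma(Z)$. As $\gamma$ is \'etale,
\[
   \frac{L\cdot Z}{\mult_0Z}\ge\frac{\theta\cdot\Gamma}{\mult_0\Gamma}\,.
\]
If $\Gamma\ne\Gamma_0$, this is at least $4g/r$ by Prop.~\ref{prop:gap}.

If $\Gamma=\Gamma_0$, then $Z$ is the birational image under $\beta$ of a translate $C+\eta$ with $\eta\in J[2]$. So $L\cdot Z=4g$, and $\mult_0Z$ is the number of Weierstrass points in the coset $G+\eta$.

Recall that $J[2]$ is the group of even subsets of the Weierstrass points modulo complements. The subgroup $G$ consists of the even subsets of $W$. Hence two distinct Weierstrass points are congruent modulo $G$ if and only if both lie in $W$, or $r=2g$ and they are the two points outside $W$. It follows that $\mult_0Z\le r$, with equality for $\eta=0$.
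\end{proof}

To obtain principal polarizations we use the standard gluing of abelian varieties of complementary types (cf.\ \cite{De88}).

\begin{lemma}\label{lem:principal}
For every polarized abelian variety $(A,L)$ there is a principally polarized abelian variety $(X,\Theta)$ with $\eps(\Theta)=\eps(L)$.
\end{lemma}

\begin{proof}
Let $L$ be of type $(d_1,\dots,d_g)$, and let $K(L)$ be the kernel of the polarization. By \eqref{eq:LB} there is, in sufficiently large dimension, a pair $(A',L')$ of type $(1,\dots,1,d_1,\dots,d_g)$ with $\eps(L')\ge|K(L)|\,\eps(L)$. Choose an isomorphism $K(L)\to K(L')$ that inverts the commutator pairing. Its graph $\Sigma$ is maximal isotropic for $L\boxtimes L'$. So this bundle descends to a principal polarization $\Theta$ on $X=(A\times A')/\Sigma$. As the quotient map is \'etale,
\[
   \eps(\Theta)=\inf_Z\frac{(L\boxtimes L')\cdot Z}{\sum_{\sigma\in\Sigma}\mult_\sigma Z}\,,
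\]
where $Z$ runs over the irreducible curves in $A\times A'$ that meet $\Sigma$.

A fibre of the projection to $A'$ contains at most one point of $\Sigma$. So the infimum over curves in such fibres is $\eps(L)$. Any other curve satisfies $L'\cdot Z\ge\eps(L')\mult_\sigma Z$ for every $\sigma$. Its quotient is therefore at least $\eps(L')/|\Sigma|\ge\eps(L)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Since $\eps(2L)=2\eps(L)$, we may assume $2\le t<4$ for the first assertion. Choose $g\ge85$ such that $r=4g/t$ is an integer and $4(g-5)/(g+21)\ge t$. Then $g<r\le2g$, and Thm.~\ref{thm:quotient} gives $\eps(L)=t$. If $C$ is a very general hyperelliptic curve, then $\End(J)=\Z$ by \cite{Mo}, so $A$ has Picard number one. The second assertion follows from the first and Lemma~\ref{lem:principal}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
In view of Thm.~\ref{thm:B}, it remains to list the values below $2$. By Lemma~\ref{lem:principal} it suffices to consider principal polarizations. The Seshadri constant of a product is the minimum over the factors, so we may assume the polarization indecomposable. The values are then $1$ in dimension one, $\frac43$ in dimension two \cite{St}, and $\frac32$ and $\frac{12}7$ in dimension three \cite{BS01}. In dimension $g\ge4$ a value below $2$ occurs only for hyperelliptic Jacobians \cite[Cor.~2]{GS}, and there it equals $2g/(g+1)$ by \cite[Thm.~7]{De04}.
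\end{proof}

\end{document}
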